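# Expanding and collapsing elastic balls from one scalar initial value problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sideris proved that a ball of isotropic, scale-invariant hyperelastic material with large shear modulus, surrounded by vacuum, admits separable motions that expand forever or collapse in finite time. We give a short, self-contained proof. Scaling removes the eigenvalue and leaves one scalar first-order equation. Taking the positive part of its right-hand side removes the singularity at the centre, so Peano's theorem applies. We stop the solution where the traction vanishes. The argument gives an explicit threshold for the shear modulus, and it also covers certain materials with arbitrarily small shear modulus.

## 1. The theorem and what is new

### Setting

Let $W:\mathrm{GL}_+(3,\mathbb R)\to[0,\infty)$ be a $C^2$ strain energy that is objective, isotropic and homogeneous of degree $h\ne0$:

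$$
W(OF)=W(FO)=W(F),\qquad W(\alpha F)=\alpha^hW(F),\qquad W(I)=1,
$$

for all $O\in\mathrm{SO}(3)$ and $\alpha>0$. Let $S=\partial W/\partial F$ be the Piola–Kirchhoff stress. Let $B$ be the open unit ball of $\mathbb R^3$, and write $r=|y|$ and $\omega=y/r$. A body of unit reference density surrounded by vacuum moves according to

$$
\partial_t^2x=\operatorname{div}S(D_yx)\ \text{ in }B,\qquad S(D_yx)\,\omega=0\ \text{ on }\partial B. \tag{1}
$$

Put

$$
\sigma=-\operatorname{sgn}h,\qquad w(u)=W(\operatorname{diag}(u,1,1)),\qquad f(u)=u^{-h/3}w(u),\qquad \beta=f''(1).
$$

Thus $W(\operatorname{diag}(\lambda_1,\lambda_2,\lambda_2))=(\lambda_1\lambda_2^2)^{h/3}f(\lambda_1/\lambda_2)$. The number $\beta$ is proportional to the shear modulus. As in [1], write $f\in\mathcal C(M)$ if $f$ is $C^3$ on $[\frac78,\frac98]$ and

$$
f(1)=1,\qquad f'(1)=0,\qquad \beta>0,\qquad |f'''|\le M\beta\ \text{ on }[\tfrac78,\tfrac98].
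$$

**Theorem 1** (Sideris [1, Theorem 10.1 with Corollary 9.2]). *Let $h\notin[0,3]$, $M\ge0$ and $f\in\mathcal C(M)$. If $\beta$ is large enough, depending only on $h$ and $M$, then the following hold.*

**(A)** *There are a number $\mu$ of sign $\sigma$ and an injective map $\varphi(y)=\lambda(r)y$ in $C^2(\overline B)$, with $\det D\varphi>0$ and $D\varphi(0)=I$, such that*

$$
\operatorname{div}S(D\varphi)=\mu\varphi\ \text{ in }B,\qquad S(D\varphi)\,\omega=0\ \text{ on }\partial B. \tag{2}
$$

*For $0<r\le1$, the principal stretches $\lambda_1=(r\lambda)'$ and $\lambda_2=\lambda$ satisfy $\lambda_1>\lambda_2>1$ if $h<0$, and $\lambda_1<\lambda_2<1$ if $h>0$. In particular $\varphi(\overline B)\supset\overline B$ in the first case and $\varphi(\overline B)\subset\overline B$ in the second.*

**(B)** *Given any $a(0)>0$ and $\dot a(0)\in\mathbb R$, let $a:[0,\tau)\to(0,\infty)$ be the maximal solution of $\ddot a=\mu a^{h-1}$. Then $x=a(t)\varphi(y)$ belongs to $C^2([0,\tau)\times\overline B)$ and solves (1). At time $t$ the body is a ball of radius $a(t)\lambda(1)$. Put $E=\frac12\dot a(0)^2-\frac\mu h a(0)^h$.*

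- *If $h<0$, then $\tau=\infty$, and as $t\to\infty$ we have $0<\sqrt{2E}-\dot a(t)\to0$ and $a(t)/t\to\sqrt{2E}$.*
- *If $h>0$, then $\tau<\infty$ and $a(t)\to0$ as $t\to\tau$.*

The statement in [1] also asserts that $\sqrt{2E}-a(t)/t$ is positive. This is a small slip: the argument there gives the positivity of $\sqrt{2E}-\dot a(t)$. In §4 we prove the printed inequality for large $t$ when $-1\le h<0$, and show that it fails for some data whenever $h<-1$.

### Previous work

Sideris writes the radial form of (2) as a fixed-point problem in $C([0,1])$ by inverting an integral operator. He proves contraction estimates uniform in $\beta$ and obtains a family of solutions depending continuously on $\mu$. He then estimates the two ends of that family and chooses $\mu$ by the intermediate value theorem. I know of no other proof of Theorem 1.

Jang and Leslie [2] treat $h=-1$ with self-gravitation. They simplify the radial equations by working with $w$ instead of $f$, and I follow them in this. Their existence proof again uses a contraction, the tuning of a parameter and a large shear modulus. Their later paper [3] proves a stability theorem for some of the resulting solutions. Calogero [4] constructs expanding self-gravitating balls for particular constitutive laws.

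### New results

**Theorem 2.** *Let $W$ be as in the setting above, with any $h\ne0$. Assume:*

> **(H)** *There is $u_*>0$ such that $w'(u_*)=0$ and $w''>0$ on the closed interval $J$ with endpoints $1$ and $u_*$.*

*Then (A) and (B) hold.*

**Proposition 3.** *If $h\notin[0,3]$, $f\in\mathcal C(M)$ and $\beta\ge6|h|\max\{1,|h|,M\}$, then (H) holds.*

Together these prove Theorem 1. For comparison, the threshold in [1] involves an uncomputed constant and is at least $56|h|\max\{1,|h|,M\}$.

The main contribution is the proof of Theorem 2. It needs no contraction estimate, small parameter, continuous dependence, shooting or invariant manifold theorem. The eigenvalue is read off at the end. The only existence result used for (A) is the following.

**Peano's theorem** [7, Chapter II]. *If $G$ is bounded and continuous on $[s_0,s_1]\times\mathbb R$, then $U'=G(s,U)$ has a $C^1$ solution on $[s_0,s_1]$ with any prescribed value $U(s_0)$.*

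Two ingredients are classical in spirit. Lowering the order by scaling, and rescaling at the first zero of the pressure, come from the theory of the Lane–Emden equation [6]. For autonomous reductions in radial elasticity see [5]. Truncating an equation and then showing that the truncation is inactive is familiar from the method of upper and lower solutions. Here the truncation serves to remove the singular point.

## 2. Proof of Theorem 2

### Step 1. The radial equations

Differentiating $W(OFO^\top)=W(F)$ gives $S(OFO^\top)=OS(F)O^\top$ for $O\in\mathrm{SO}(3)$. Take $F=\operatorname{diag}(u,1,1)$. Then $S(F)$ commutes with the half-turns about the coordinate axes and with the quarter-turn about the first axis. Hence $S(F)=\operatorname{diag}(S_1,S_2,S_2)$. The definition of $w$ and Euler's identity for homogeneous functions give

$$
S_1=w'(u),\qquad uS_1+2S_2=hw(u).
$$

Since $S(I)$ commutes with all rotations, $S_1=S_2$ at $u=1$. Therefore

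$$
w(1)=1,\qquad w'(1)=h/3. \tag{3}
$$

Now let $\lambda,u$ be positive $C^1$ functions on $(0,1]$ with

$$
r\lambda'=(u-1)\lambda. \tag{4}
$$

Put $\varphi(y)=\lambda(r)y$ and $P=\omega\otimes\omega$. Then

$$
D\varphi=\lambda\,[I+(u-1)P]. \tag{5}
$$

This matrix is conjugate by a rotation to $\lambda\operatorname{diag}(u,1,1)$, and $S$ is homogeneous of degree $h-1$. So, with $w$ and its derivatives evaluated at $u$,

$$
S(D\varphi)=\lambda^{h-1}\left[w'P+\tfrac12(hw-uw')(I-P)\right].
$$

For radial functions $\alpha_1,\alpha_2$, the identity $\operatorname{div}P=2\omega/r$ gives

$$
\operatorname{div}[\alpha_1P+\alpha_2(I-P)]=\left[\alpha_1'+\tfrac2r(\alpha_1-\alpha_2)\right]\omega .
$$

Using (4), we obtain

$$
r\operatorname{div}S(D\varphi)=\lambda^{h-1}\left[rw''u'+(h-1)(u-1)w'+(2+u)w'-hw\right]\omega .
$$

Define

$$
Q(u)=\bigl(3+h(u-1)\bigr)w'(u)-hw(u).
$$

Away from the origin, (2) is therefore equivalent to

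$$
r\,w''(u)\,u'+Q(u)=\mu r^2\lambda^{2-h},\qquad w'(u(1))=0. \tag{6}
$$

### Step 2. A scalar equation

Put $m=1-h/2$ and $b(u)=1+m(u-1)$. Consider the variable $s=|\mu|^{1/2}r\lambda^m$. If $\mu$ has sign $\sigma$, the right-hand side of the differential equation in (6) is $\sigma s^2$, and (4) gives $r\,ds/dr=s\,b(u)$. This suggests the problem

$$
s\,p(U)\,U'=\sigma\bigl(s^2-q(U)\bigr),\quad U(0)=1,\qquad\text{where } p=b\,w'',\quad q=\sigma Q. \tag{7}
$$

It contains neither $\mu$ nor $\lambda$. We solve it in Step 3 and undo the substitution in Step 4. We need only the following facts:

$$
q(1)=0,\qquad p>0\ \text{ on }J,\qquad q\ge0\ \text{ on }J. \tag{8}
$$

The first follows from (3). By (3) and (H), $u_*-1$ has sign $\sigma$. Hence $b(u)=u+\frac12|h||u-1|>0$ on $J$, which gives the second.

For the third, note that $Q'=(3+h(u-1))w''$, so

$$
\frac{d}{dt}\,q(1+\sigma t)=(3-|h|t)\,w''(1+\sigma t),\qquad 0\le t\le|u_*-1|.
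$$

This derivative starts positive and changes sign at most once. Thus $q$ attains its minimum over $J$ at an endpoint. The endpoint values are $q(1)=0$ and $q(u_*)=|h|\,w(u_*)\ge0$.

### Step 3. Solving the scalar equation

Extend $p$ and $q$ from $J$ to $\mathbb R$ by their values at the endpoints. They are then bounded and continuous, with $q\ge0$ and $p\ge p_0$ for some $p_0>0$. Define

$$
G(s,v)=\frac1{p(v)}\max\left\{s-\frac{q(v)}s,\ 0\right\}\quad(s>0),\qquad G(0,v)=0 .
$$

Because $q\ge0$, we have $0\le G(s,v)\le s/p_0$. **So $G$ is continuous on $[0,\infty)\times\mathbb R$, including at $s=0$.** Peano's theorem, applied on successive unit intervals, gives $U\in C^1([0,\infty))$ with

$$
U'=\sigma G(s,U),\qquad U(0)=1 .
$$

The function $\sigma U$ is nondecreasing, and

$$
|U'(s)|\le \frac{s}{p_0},\qquad |U(s)-1|\le \frac{s^2}{2p_0}. \tag{9}
$$

*The truncation is inactive.* Suppose $q(U(s_1))>s_1^2$ for some $s_1$. Let $s_0$ be the largest $s\in[0,s_1]$ with $q(U(s))\le s^2$; it exists because $q(1)=0$. Then $U'=0$ on $(s_0,s_1]$, so

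$$
q(U(s_1))=q(U(s_0))\le s_0^2<s_1^2,
$$

a contradiction. Hence $U$ solves (7).

*The solution reaches $u_*$.* Since $p$ and $q$ are bounded, $\sigma U'(s)\to\infty$ as $s\to\infty$. So $U(s_*)=u_*$ for some $s_*>0$, and by monotonicity $U$ maps $[0,s_*]$ into $J$.

Finally,

$$
\sigma\,(U(s)-1)>0\qquad\text{for }s>0. \tag{10}
$$

Otherwise monotonicity would give $U\equiv1$ on $[0,s]$, contradicting (7).

### Step 4. Recovering the deformation

For $0\le s\le s_*$ define

$$
\Lambda(s)=\exp\int_0^s\frac{U(t)-1}{t\,b(U(t))}\,dt,\qquad 
\gamma=s_*\Lambda(s_*)^{-m},\qquad 
R(s)=\frac{s\,\Lambda(s)^{-m}}{\gamma}.
$$

By (9), the integrand extends continuously to $t=0$. So $\Lambda$ is $C^1$, with $\Lambda(0)=1$ and $\Lambda'=O(s)$. Moreover $R(0)=0$, $R(s_*)=1$ and

$$
R'=\frac{\Lambda^{-m}}{\gamma}\left(1-\frac{m(U-1)}{b(U)}\right)=\frac{\Lambda^{-m}}{\gamma\,b(U)}>0 .
$$

Thus $r=R(s)$ is a $C^1$ diffeomorphism of $[0,s_*]$ onto $[0,1]$, under which $r\,\frac d{dr}=s\,b(U)\frac d{ds}$. Set

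$$
\lambda=\Lambda\circ R^{-1},\qquad u=U\circ R^{-1},\qquad \mu=\sigma\gamma^2 .
$$

Then $r\lambda'=s\,b(U)\Lambda'=(u-1)\lambda$, which is (4). By (7),

$$
r\,w''(u)\,u'+Q(u)=s\,p(U)\,U'+\sigma q(U)=\sigma s^2=\mu r^2\lambda^{2-h}.
$$

Also $w'(u(1))=w'(u_*)=0$. So (6) holds, and $\varphi(y)=\lambda(r)y$ solves (2) away from the origin.

By (5), $\varphi$ is $C^2$ on $\overline B\setminus\{0\}$. As $r\to0$, (9) gives $\lambda',u'=O(r)$ and $u-1=O(r^2)$, while $DP=O(1/r)$. Hence (5) gives $D\varphi\to I$ and $D^2\varphi\to0$. By the mean value theorem, $\varphi\in C^2(\overline B)$. Equation (2) then holds at the origin by continuity.

Since $(r\lambda)'=\lambda u>0$, the map $\varphi$ is a bijection from $\overline B$ onto the closed ball of radius $\lambda(1)$, and $\det D\varphi=\lambda^3u>0$. By (10) and (4), both $u-1$ and $\lambda-1$ have sign $\sigma$ on $(0,1]$. These are the stated inequalities for $\lambda_1=\lambda u$ and $\lambda_2=\lambda$. This proves (A).

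### Step 5. The motion

Since $S(aD\varphi)=a^{h-1}S(D\varphi)$, equation (2) and $\ddot a=\mu a^{h-1}$ show that $x=a\varphi$ solves (1).

The energy $\frac12\dot a^2-\frac\mu ha^h$ is constant, and $\mu/h<0$. With $c=\sqrt{2E}$ this reads

$$
\dot a^2+2|\mu/h|\,a^h=c^2 . \tag{11}
$$

In particular $|\dot a|<c$, which has two consequences.

1. If $\tau<\infty$, then $a$ has a finite limit at $\tau$. The limit is $0$, since otherwise the solution could be continued.
2. If $\tau=\infty$, then $a$ cannot stay in a compact subset of $(0,\infty)$. Otherwise $\sigma\ddot a$ would have a positive lower bound, and $\dot a$ would be unbounded.

Let $h>0$. Then $a$ is concave, and it is bounded above by (11). A positive concave function on $[0,\infty)$ is nondecreasing, so the second consequence rules out $\tau=\infty$. By the first, $a(t)\to0$ as $t\to\tau$.

Let $h<0$. Then (11) bounds $a$ away from $0$. So $\tau=\infty$ by the first consequence, and $a$ is unbounded by the second. Being convex, $a$ is eventually increasing and tends to $\infty$. Now (11) gives $0<c-\dot a\to0$, and hence $a(t)/t\to c$. This proves (B). ∎

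## 3. Proof of Proposition 3

Put $k=h/3$, $N=\max\{1,|h|,M\}$ and $\delta=1/(8N)$. Let $|u-1|\le\delta$. Since $f\in\mathcal C(M)$, we have $|f''-\beta|\le\beta/8$ and $|f'|\le\frac98\beta\delta$. Therefore

$$
uf''+2kf'\ge\left(\tfrac{49}{64}-\tfrac{3}{32}\right)\beta=\tfrac{43}{64}\beta,
\qquad
u^{k-1}\ge1-|k-1|\,|\log u|\ge1-\tfrac{4N}3\cdot\tfrac1{7N}=\tfrac{17}{21}.
$$

Since $w=u^kf$, with $f\ge0$ and $k(k-1)>0$,

$$
w''=k(k-1)u^{k-2}f+u^{k-1}(uf''+2kf')\ge\tfrac{17}{21}\cdot\tfrac{43}{64}\,\beta>\tfrac12\beta .
$$

By (3), $\sigma w'(1)=-|h|/3<0$, whereas

$$
\sigma w'(1+\sigma\delta)>-\tfrac13|h|+\tfrac12\beta\delta\ge-\tfrac13|h|+\tfrac38|h|>0 .
$$

So $w'$ has a zero $u_*$ between $1$ and $1+\sigma\delta$, and (H) holds. ∎

This completes the proof of Theorem 1.

## 4. Complements

These remarks are not used above.

**The sign of $\sqrt{2E}-a(t)/t$.** Let $h<0$. By (11),

$$
ct-a(t)=-a(0)+\int_0^t\frac{2|\mu/h|\,a^h}{c+\dot a}\,dt' .
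$$

By (B), the integrand is asymptotic to a positive multiple of $(t')^h$. If $-1\le h<0$, the integral diverges as $t\to\infty$. Then $c-a(t)/t>0$ for all large $t$, as stated in [1].

If $h<-1$, take $a(0)=1$ and $\dot a(0)=v>0$. Convexity gives $a(t)\ge1+vt$ and $c+\dot a\ge2v$. Hence, for all $t$,

$$
ct-a(t)\le-1+\frac{|\mu/h|}{|h+1|\,v^2},
$$

which is negative when $v$ is large. An explicit counterexample for $h=-2$ is $a(t)=\sqrt{1+\mu t^2}$, where $c=\sqrt\mu<a(t)/t$.

**Hypothesis (H) is sharp.** Suppose that a radial, orientation-preserving $C^2$ solution of (2) satisfies $w''(u(r))>0$ on $[0,1]$, where $u=\lambda_1/\lambda_2$. This is the condition that the radial equation of motion be strictly hyperbolic along it. The function $u$ is continuous, $u(0)=1$, and $w'(u(1))=0$ by (6). So (H) holds with $u_*=u(1)$. The solution built in §2 has $u(r)\in J$ for all $r$. Hence (H) is necessary and sufficient for such a solution to exist.

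**A large shear modulus is not necessary.** Fix $h\notin[0,3]$. Choose $n>0$ so large that $\ell=h+3n\ge n+1$. For $0<\varepsilon<1$ let

$$
W(F)=(1-\varepsilon)(\det F)^{h/3}+\varepsilon\left(\tfrac13\operatorname{tr}FF^\top\right)^{\ell/2}(\det F)^{-n}.
$$

This energy satisfies the standing assumptions, and

$$
w(u)=(1-\varepsilon)u^{h/3}+\varepsilon\,\xi(u)^\ell u^{-n},\qquad \xi(u)=\sqrt{(u^2+2)/3}.
$$

The first term has positive second derivative. The second is convex, because $\xi(u)$ is convex and, for $\ell\ge n+1$, the function $(\xi,u)\mapsto\xi^\ell u^{-n}$ is convex on $(0,\infty)^2$ and increasing in $\xi$. So $w''>0$ everywhere. Also $w\to\infty$ as $u\to0$ and as $u\to\infty$, so $w$ has a critical point and (H) holds.

Here $\beta=4\ell\varepsilon/9$. Theorem 2 therefore gives expanding balls for every $h<0$, and collapsing balls for every $h>3$, with arbitrarily small shear modulus.
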